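\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}{\bar s}

\title{Like-sign dimuon charge asymmetry of $B\bar B$ pairs\\
at order $\alpha_s/m_b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We calculate how the momentum of the spectator quark changes the like-sign
dimuon charge asymmetry of $B\bar B$ pairs in the Standard Model. The
asymmetry begins at order $m_c^2$. At this order the spectator momentum drops
out unless a gluon is exchanged, so the first power correction is of relative
order $\alpha_s\Lambda_{\rm QCD}/m_b$. It is missing from present
predictions. We obtain it in closed form for the current-current operators.
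With lattice matrix elements it is about twice the power correction included
so far. It moves the next-to-next-to-leading order prediction from
$A_d=-(5.19\pm0.30)\times10^{-4}$ to $A_d=-(5.7\pm0.5)\times10^{-4}$.
\end{abstract}

\section{Introduction}
Our subject is the asymmetry $A=(N_{++}-N_{--})/(N_{++}+N_{--})$, where
$N_{\pm\pm}$ counts the $B\bar B$ pairs in which both mesons decay
semileptonically to a $\mu^\pm$. We write $A_d$ and $A_s$ for the $B_d^0$ and
$B_s^0$ systems. Muons from charm decay, which add other terms to the
inclusive asymmetry at a hadron collider~\cite{BH}, are not counted.

The quark calculation of Hagelin~\cite{Hagelin} gives a small asymmetry.
Altomari, Wolfenstein and Bjorken~\cite{AWB} questioned its reliability.
Hoeneisen and Mar\'{\i}n~\cite{HM} argued that gluon exchange with the
spectator quark could raise $A_d$ to $1$--$3\%$. The measured value,
$A_d=(-0.21\pm0.17)\%$~\cite{HFLAV}, has since excluded that range.

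The systematic treatment is the heavy quark expansion. Its leading power is
known at order $\alpha_s$~\cite{BBGLN,NLO,LN} and at order
$\alpha_s^2$~\cite{GNRSS,NRSS}. The best present prediction is~\cite{NRSS}
\begin{equation}
A_d=-(5.19\pm0.30)\times10^{-4},\qquad A_s=(2.27\pm0.13)\times10^{-5}.
\label{best}
\end{equation}
The spectator momentum enters through the $1/m_b$ terms, and these are known
only at order $\alpha_s^0$~\cite{BBD,NLO,LN}. A first step beyond that order
is the operator mixing calculated in~\cite{mix}. Corrections of order
$\alpha_s/m_b$ have recently appeared for lifetimes~\cite{life}, but to our
knowledge not for $B$ mixing.

For the asymmetry this gap matters. The leading power is proportional to
$z=m_c^2/m_b^2\approx0.05$, while the known $1/m_b$ terms start at $z^2$.
Here we calculate the $1/m_b$ term of order $\alpha_sz$. It is the lowest
order at which gluon exchange and the spectator momentum act together, and so
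it is the counterpart, within the expansion, of the effect considered
in~\cite{HM}. The result is Equations (\ref{main})--(\ref{c3}).

\section{Indirect CP violation}
Let $M_{12}$ and $\Gamma_{12}$ be the off-diagonal elements of the mass and
decay matrices. For $|\Gamma_{12}|\ll|M_{12}|$ the asymmetry is
$A={\rm Im}(\Gamma_{12}/M_{12})$. With $\lambda_q=V_{qd}^*V_{qb}$ we have, in
the conventions of~\cite{NRSS},
\begin{align}
M_{12}&=\lambda_t^2\,\frac{G_F^2M_W^2}{32\pi^2M_B}\,\hat\eta_BS_0\,
\langle Q\rangle, \label{M12}\\
\Gamma_{12}&=-\lambda_t^2\Big[\Gamma^{cc}
+2\frac{\lambda_u}{\lambda_t}(\Gamma^{cc}-\Gamma^{uc})
+\frac{\lambda_u^2}{\lambda_t^2}(\Gamma^{cc}-2\Gamma^{uc}+\Gamma^{uu})\Big].
\label{G12}
\end{align}
Here $S_0$ is the top box function, $\hat\eta_B$ is its QCD correction, and
$\langle Q\rangle$ is the $\bar B\to B$ matrix element of the operator $Q$
defined below. The $\Gamma^{ab}$ are real, so $\Gamma^{cc}$ alone gives no
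asymmetry.

The weak currents are left-handed. The term of order $z$ is therefore
additive in the squared masses of the two intermediate quarks. At this order
the last term of (\ref{G12}) vanishes, and $2(\Gamma^{cc}-\Gamma^{uc})$
equals the term of order $z$ in $\Gamma^{cc}$. That term is all we need.

\section{$\Gamma_{12}$ in the Standard Model}
We set $m_d=0$. The current-current operators are
$(\bar d_\alpha b_\alpha)_{V-A}(\bar c_\beta c_\beta)_{V-A}$ and
$(\bar d_\alpha b_\beta)_{V-A}(\bar c_\beta c_\alpha)_{V-A}$, with
coefficients $C_1$ and $C_2$. We put $K_1=3C_1^2+2C_1C_2$ and $K_2=C_2^2$.
The $\Delta B=2$ operators are those of~\cite{BBD,LN}:
\begin{align*}
Q&=\bar d_\alpha\gamma^\mu(1-\gamma_5)b_\alpha\,
   \bar d_\beta\gamma_\mu(1-\gamma_5)b_\beta,\qquad
R_0=Q_S+\tilde Q_S+\tfrac12Q,\\
Q_S&=\bar d_\alpha(1+\gamma_5)b_\alpha\,\bar d_\beta(1+\gamma_5)b_\beta,\qquad
\tilde Q_S=\bar d_\alpha(1+\gamma_5)b_\beta\,\bar d_\beta(1+\gamma_5)b_\alpha,\\
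R_2&=m_b^{-2}\,\bar d_\alpha\overleftarrow D_\rho\gamma^\mu(1-\gamma_5)
   D^\rho b_\alpha\,\bar d_\beta\gamma_\mu(1-\gamma_5)b_\beta,\\
R_3&=m_b^{-2}\,\bar d_\alpha\overleftarrow D_\rho(1+\gamma_5)D^\rho b_\alpha\,
   \bar d_\beta(1+\gamma_5)b_\beta .
\end{align*}
As usual, the $R_i$ are renormalized so that their matrix elements are
suppressed by $1/m_b$.

\subsection{The result}
At order $m_c^2$, and through order $\alpha_s/m_b$,
\begin{equation}
2(\Gamma^{cc}-\Gamma^{uc})=-\frac{G_F^2m_c^2}{8\pi M_B}
\Big\langle c_QQ+\frac{\alpha_s}{4\pi}
\big(c_S\tilde Q_S+c_0R_0+c_2R_2+c_3R_3\big)\Big\rangle .
\label{main}
\end{equation}
The coefficient $c_Q=K_1+K_2+O(\alpha_s)$ is known~\cite{BBGLN}. It also
fixes the normalization, and we do not recalculate it. For the others we find
\begin{align}
c_S&=72\,C_1^2+40\,C_1C_2+\Big(\frac{16\pi^2}{9}-\frac{116}{9}\Big)C_2^2,
\label{cS}\\
c_0&=-\frac{182}{3}C_1^2+\Big(\frac{40\pi^2}{27}-\frac{451}{18}\Big)C_1C_2
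+\Big(\frac{8\pi^2}{27}-\frac{19}{9}\Big)C_2^2,\label{c0}\\
c_2&=\frac{206}{3}C_1^2+\Big(\frac{2225}{54}-\frac{16\pi^2}{27}\Big)C_1C_2
+\Big(\frac{44\pi^2}{27}-\frac{125}{3}\Big)C_2^2,\label{c2}\\
c_3&=-\frac{184}{3}C_1^2-\frac{94}{27}C_1C_2
+\Big(\frac{16\pi^2}{9}+\frac{148}{27}\Big)C_2^2.\label{c3}
\end{align}
Equation (\ref{cS}) is known and will serve as a check. Equations
(\ref{c0})--(\ref{c3}) are new. The rest of this Section and the next one
derive them.

\subsection{Spinor structures}
Set $m_b=1$, so that $m_c^2=z$. At the weak vertex 1, a $b$ quark enters with
momentum $p\equiv p_1$ and a $d$ quark leaves with momentum $k_1$. At vertex
2 the momenta are $p_2$ and $k_2$. All four are on shell, and negative
energies stand for antiquarks. A charm line $i$ runs from vertex 1 to vertex
2, and a charm line $j$ runs back. Together they carry $P=p-k_1=k_2-p_2$.

We work to first order in $k_{1,2}$. With $\kappa=p\cdot k_1$ and
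$k_+=k_1+k_2$ we have $P^2=1-2\kappa$ and $p\cdot k_+=0$. We omit the slash
on vectors and write
\[
X\otimes Y=(\bar d_2XP_Lb_1)(\bar d_1YP_Lb_2),\qquad
X\boxtimes Y=(\bar d_1XP_Lb_1)(\bar d_2YP_Lb_2).
\]
Every amplitude will be a combination of $G$, $U$, $\kappa U$, $Z$ and
$\kappa G$, where
\[
G=\gamma^\mu\otimes\gamma_\mu=-\gamma^\mu\boxtimes\gamma_\mu,\qquad
U=p\otimes p,\qquad Z=k_1\otimes p .
\]
An amplitude and its mirror image $1\leftrightarrow2$ describe the same
operator, so we may put $p\otimes k_2=-Z$. For vectors $a,c$, the Fierz
identities and $\bar d_1k_1=\bar d_2k_2=0$ give
\begin{gather}
a\boxtimes a=a\otimes a-\tfrac12a^2G,\qquad
Xk_1\gamma^\mu\otimes\gamma_\mu=0,\qquad
X\gamma^\mu\otimes a\gamma_\mu c=2\,a\boxtimes Xc,\nonumber\\
\gamma^\mu X\boxtimes\gamma_\mu Y=\cB[X^{\rm rev}Y],\qquad
\cB[1]=-G,\qquad \cB[p\,k_+]=4Z-2\kappa G .
\label{fierz}
\end{gather}
Here $\cB[X]\equiv\gamma^\mu\boxtimes\gamma_\mu X$, and ``rev'' reverses the
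order of the Dirac matrices. The last identity follows by anticommuting $k_1$
and $k_2$ until they vanish.

The color tensors are $I=\delta_{d_1b_1}\delta_{d_2b_2}$ and
$\tilde I=\delta_{d_1b_2}\delta_{d_2b_1}$. By the Dirac equation, the two
products of scalar bilinears are
\[
-P\boxtimes P=-U+Z+\tfrac12G-\kappa G,\qquad p_1\otimes p_2=-U-Z .
\]
The exchange $d_1\leftrightarrow d_2$ costs a sign, exchanges $I$ and
$\tilde I$, and takes $\kappa$ to $-\kappa$. So $-G$ represents $Q$ for
either color, and up to multiples of $Q$ the dictionary is
\begin{equation}
\begin{array}{c|cccc}
 & U & \kappa U & Z & \kappa G\\ \hline
I & \tilde Q_S-\frac12(R_0-R_2) & -R_3-\frac12R_2 & \frac12(R_0-R_2) & -R_2\\[2pt]
\tilde I & -\tilde Q_S+\frac12(R_0-R_2) & -R_3 & \frac12(R_0+R_2) & R_2
\end{array}
\label{dict}
\end{equation}

\subsection{The loop without gluons}
Let $\int_q=\int d^4q/(i\pi^2)$, and let $\Ab$ denote $1/\pi$ times the
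imaginary part of a loop function. With $r=P-q$ and $v=\sqrt{1-4z/P^2}$, the
charm loop gives
\[
\Ab\int_q\frac{r\otimes q}{(q^2-z)(r^2-z)}
=\frac v4\,P\otimes P+\frac{v^3}{12}\,(P^2G-P\otimes P),
\]
with color $K_1I+K_2\tilde I$. Its term of order $z$ is $-zG/2$.

From now on, ``amplitude'' means the term of order $z$ divided by $z/2$. Up
to a real constant, the full loop is then
\begin{equation}
\cK(P)=G\ln(-P^2)+2\,\frac{P\otimes P}{P^2},\qquad \Ab\,\cK=-G .
\label{kernel}
\end{equation}
In the $\boxtimes$ form the logarithm multiplies
$-\gamma^\mu\boxtimes\gamma_\mu$, and the second term keeps its shape.

The absorptive part in (\ref{kernel}) \textbf{does not depend on $P$}. This
is why the known $1/m_b$ terms start at $z^2$. It also means that every
counterterm, and every change of scheme, only adds a constant multiple of
$G$. Such a term belongs to $c_Q$, and we drop it throughout. We can
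therefore do the Dirac algebra in four dimensions.

\section{Exchange of one gluon}
We use the Feynman gauge and name each diagram by the two lines that the
gluon joins. The gluon brings a factor $(\alpha_s/4\pi)\int_l1/l^2$. On each
of the two lines it inserts $\gamma^\alpha T^a$ and a propagator
$(q+m)/(q^2-m^2)$. Where a regulator is needed we multiply $1/l^2$ by
$(-l^2)^{-u}$.

The one-loop matrix element of $Q$ must be subtracted. There are three cases.
\begin{enumerate}
\item For $b_1d_1$, $b_2d_2$ and the external self-energies, the subtraction
removes the diagram exactly.
\item For $d_1d_2$, $b_1d_2$ and $b_1b_2$, the loop is $\cK(P-l)$. The
subtraction is the same diagram with $\Ab\cK$ in its place. It removes the
region of soft $l$ exactly.
\item A soft gluon attached to $j$ or $i$ turns $\cK$ into
$+\partial_\alpha\cK$ or $-\partial_\alpha\cK$. This has no absorptive part,
so there is nothing to subtract.
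\end{enumerate}
In all cases we may therefore expand in $k_{1,2}$ before integrating. The
results, with their color factors, are collected in Table~\ref{all}.

\subsection{Gluon not attached to a $b$ quark}
These diagrams have no mass scale, so each is a power of the separation $x$
of the two vertices. At order $k^0$ a pure integer power has an absorptive
part proportional to $G$, and at order $k$ it has none. Only the terms with
$\ln x^2$ contribute.

Up to a constant, $\cK=\frac12\partial\otimes\partial\,[P^2\ln(-P^2)]$.
Multiplying its Fourier transform by $(-x^2)^u$ therefore gives an absorptive
part proportional to $-\frac12\partial\otimes\partial\,(P^2)^{1-u}$. Taking
the term of order $u$, we see that a factor $\ln(-x^2)$ gives
\[
\cK_R=G\ln P^2+2\frac{P\otimes P}{P^2}=2U+4\kappa U-2Z-2\kappa G .
\]
An ultraviolet logarithm of a subdiagram contributes with this sign, and an
infrared logarithm with the opposite sign.

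The ultraviolet coefficients are the usual ones. They are $+1$ for an
incoming and an outgoing line at one vertex, $-4$ for two outgoing lines,
$-1$ for each charm propagator, and $+6$ for the factor $z$. So the charm
self-energies give $4\cK_R$, and the diagram $ij$ gives $2\cK_R$.

In $d_1j$ and $d_1i$ there is also an infrared logarithm. The integral over
the $d_1$ leg supplies it with coefficient $k_1^\alpha$, which multiplies
$\pm\partial_\alpha\cK$. With
$k_1\cdot\partial\cK_R=-4\kappa U+2Z+2\kappa G$ we get
\[
d_1j=\cK_R-k_1\cdot\partial\cK_R,\qquad
d_1i=-4\cK_R+k_1\cdot\partial\cK_R .
\]

For $d_1d_2$ put $a=k_1+l$, $c=k_2-l$ and $h=P-l$. By (\ref{fierz}) the
integrand is
\[
\frac{\cB\big[-4\,a\cdot c\,\ln(-h^2)+2\,h\,a\,c\,h/h^2\big]}{l^2a^2c^2}.
\]
We have $2a\cdot c=-a^2-c^2+O(k^2)$. So the terms with $a\cdot c$ reduce to
two bubbles, which give
$2G[\ln(P+k_1/2)^2+\ln(P-k_2/2)^2]=-4\kappa G$. The antisymmetric part of
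$ac$ is $\frac12[l,k_+]$. Expanding $h$ to first order in $l$ gives an
infrared logarithm with coefficient $2\cB[p\,k_+]$. Hence
\[
d_1d_2=-4\kappa G-2\cB[p\,k_+]=-8Z .
\]

\subsection{Gluon from a $b$ quark across the loop}
We need the massless bubbles, with $h=p-l$,
\begin{align}
\Ab\int_l\frac{\{1,\;l^\mu,\;l^\mu l^\nu\}}{l^2h^2}
&=\big\{1,\;\tfrac12p^\mu,\;\tfrac13p^\mu p^\nu-\tfrac1{12}g^{\mu\nu}\big\},
\nonumber\\
\Ab\int_l\frac{\{1,\;l^\mu,\;l^\mu l^\nu,\;l^\mu l^\nu l^\rho\}}{(l^2)^2h^2}
&=\big\{-1,\;0,\;\tfrac14g^{\mu\nu},\;
\tfrac1{12}(g^{\mu\nu}p^\rho+g^{\mu\rho}p^\nu+g^{\nu\rho}p^\mu)\big\}.
\label{bub}
\end{align}

\paragraph{The diagram $b_1d_2$.} With $h=P-l$ the integrand is
\[
\frac{\gamma_\alpha(k_2-l)\gamma_\rho(2p^\alpha-l\gamma^\alpha)\otimes\gamma_\sigma}
{l^2(l-k_2)^2(l^2-2p\cdot l)}
\Big[g^{\rho\sigma}\ln(-h^2)+\frac{2h^\rho h^\sigma}{h^2}\Big].
\]
In the second term we may put $h^2=0$ everywhere except in the pole. It
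becomes
\[
\frac{4[1-(l-k_2)^2](1+2h\cdot k_1)\,p\otimes h-4\,k_1h\,p\otimes h}
{l^2(l-k_2)^2h^2}.
\]
We use $l^2(l-k_2)^2=[(l-k_2/2)^2]^2+O(k^2)$ and (\ref{bub}), and obtain
$-6U-\frac{44}3\kappa U+2\kappa G$.

In the first term, expanding the logarithm in $k_1$ gives
$-2h\cdot k_1/h^2$. By (\ref{bub}) this contributes $\frac23(Z+\kappa G)$.

For what remains we have $h=p-l$. Let $l^{(n)}$ be the traceless product of
$n$ vectors $l$. The subtracted integrals are
\begin{multline*}
\Ab\int_l\frac{-\ln(-h^2)\,l^{(n)}}{(-l^2)^a(h^2-1)}
-\int_l\frac{l^{(n)}}{(-l^2)^a(h^2-1)}\\
=\frac{p^{(n)}}{\Gamma(a)\Gamma(2-a)}\int_0^1dx\,x^{n+1-a}(1-x)^{a-1}
\int_1^\infty\frac{dy}{y}\,(y-x)^{1-a}.
\end{multline*}
To see this, write $-\ln(-h^2)$ as $\int_0^\infty d\sigma/(\sigma-h^2)$, put
$y=1-\sigma$, and introduce a Feynman parameter $x$. The cut covers $x<y<1$,
and the subtraction is the same integral over $x<y<\infty$.

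The case $a=1$ occurs only in the constant multiple of $G$. For $a=2,3$ the
prefactor vanishes, and only a pole at $x=0$ can compensate it. Among the
integrals that occur, this happens only for $(n,a)=(0,2)$, where the value is
$1$. That integral multiplies
$-(4k_2\cdot p\,G-p\,k_2\gamma^\rho\otimes\gamma_\rho)=2\kappa G$. In total,
\[
b_1d_2=-6U-\tfrac{44}3\kappa U+\tfrac23Z+\tfrac{14}3\kappa G .
\]

\paragraph{The diagram $b_1b_2$.} With $h=P-l$ the integrand is
\[
\frac{\gamma_\mu(2p_1^\alpha-l\gamma^\alpha)\boxtimes
\gamma_\nu(2p_{2\alpha}+l\gamma_\alpha)}
{l^2(l^2-2p_1\cdot l)(l^2+2p_2\cdot l)}
\Big[-g^{\mu\nu}\ln(-h^2)+\frac{2h^\mu h^\nu}{h^2}\Big].
\]
On the cut $l^2=h^2=0$, the second term is
$8[(h\cdot k_2)\,p\otimes h-(h\cdot k_1)\,h\otimes p]/(l^2h^2)$. It gives
$-\frac{16}3\kappa U+\frac43Z$.

For the first term put $\bar p=(p_1-p_2)/2$. The two heavy denominators
multiply to $D^2$ with $D=l^2-2\bar p\cdot l$. The numerator that multiplies
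$-\ln(-h^2)$ is $4G(1-\bar p\cdot l+l^2)+\cB[lk_+-k_+l]$. In its first part
we expand $h=\bar p-l-(k_1-k_2)/2$ and get $2\kappa G$. For its second part
we need
\[
\Ab\int_l\frac{-\ln(-h^2)\,l^\mu}{l^2D^2}-\int_l\frac{l^\mu}{l^2D^2}
=-\tfrac12p^\mu+p^\mu ,
\]
which gives $\cB[p\,k_+]$. Hence
\[
b_1b_2=-\tfrac{16}3\kappa U+\tfrac{16}3Z .
\]

\subsection{Gluon between a $b$ quark and the loop}
These are true two-loop diagrams. Let $q$ be the momentum of the charm line
that absorbs the gluon, $q'=q-l$, and $r$ the momentum of the other charm
line. Define
\[
[X]=\int_l\frac{X}{l^2(l^2-2p\cdot l)(q'^2-z)} .
\]
Each diagram is the term of order $z$ in
$(2/z)\,\Ab\int_q[\cM(r)]/\{(q^2-z)(r^2-z)\}$, with
\begin{align*}
b_1j:\quad\cM(r)&=F\otimes r, & F&=-2\,q\,p\,q'+4(q'\cdot l)\,q-2z(p+l),\\
b_1i:\quad\cM(r)&=2\,r\otimes H-2\,q'\boxtimes r\,l\,q
-z\,r\,l\gamma^\alpha\otimes\gamma_\alpha, & H&=q'p\,q+zp .
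\end{align*}

The momentum $k_1$ enters only through the free line. From here on we put
$r=p-q$, $s=q^2$ and $\rho=r^2$. The factor $z$ comes either from the
expansion of $[\cM]/(s-z)$, with the free propagator $1/\rho$, or from the
free propagator, which is then $1/\rho^2$. We call these cases $n=1$ and
$n=2$. The terms of order $k^0$ and $k$ are
\[
\frac{\cM(r)}{\rho^n}
+\frac{2n\,(k_1\cdot r)\,\cM(r)-\rho\,\cM(k_1)}{\rho^{n+1}} .
\]

\paragraph{Angular average.} In the rest frame of $p$, a vector $a$ in either
chain acts as $a_0-\vec a\cdot\vec\sigma$. Then $U=1$,
$G=1-\vec\sigma_1\cdot\vec\sigma_2$ and
$Z=\kappa-\vec k_1\cdot\vec\sigma_1$. Also
$a\boxtimes c=(c\otimes a)\frac12(1+\vec\sigma_1\cdot\vec\sigma_2)$, and the
Dirac equation sets $\vec k_1\cdot\vec\sigma_2=\kappa$ on the left. We
average over common rotations of $\vec r$ and $\vec l$. The result has the
form
\[
\frac{X_UU}{\rho^n}
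+\frac{X_{\kappa U}\,\kappa U+X_ZZ+X_{\kappa G}\,\kappa G}{\rho^{n+1}} .
\]
Let a subscript $0$ or $q$ denote the scalar product with $p$ or $q$. For a
product of three vectors, such as $H$, we mean its vector part. Put
\[
\nu=1+s-\rho,\qquad\omega=2-\nu,\qquad R^2=\tfrac14\nu^2-s,\qquad
\chi=\tfrac32\omega^2-\omega-\rho .
\]
For $b_1j$ we find
\begin{equation}
X_U=\tfrac13\{(2\omega-1)F_0+F_q\},\quad
X_{\kappa U}=\tfrac{2n}3(\chi F_0+\omega F_q),\quad
X_Z=X_{\kappa G}=\tfrac n6\,\omega(\nu F_0-2F_q).
\label{Xj}
\end{equation}
For $b_1i$ we find
\begin{align}
X_U&=\tfrac23\{(2\omega-1)H_0+H_q-4N_1+N_2\},\nonumber\\
X_{\kappa U}&=\tfrac{4n}3\{\chi H_0+\omega H_q-3\omega N_1
+\tfrac12\omega N_2+\rho N_3+N_4\},\nonumber\\
X_Z&=\tfrac{2n}3\{-2R^2H_0+\omega N_1-2\rho N_3+N_5\}
+\tfrac23\rho\,(-3H_0+3N_3+N_6),\nonumber\\
X_{\kappa G}&=\tfrac{2n}3\{\tfrac12\omega(\nu H_0-2H_q+2N_1+N_2)+\rho N_3-N_4
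-z\omega(l_0-l_q)-z\rho\,l_0\}\nonumber\\
&\quad+\tfrac23\rho\,(-3N_3+N_6+3zl_0),
\label{Xi}
\end{align}
where, with $N_0=sl_0+(1-\nu)l_q$,
\begin{align*}
N_1&=N_0(\tfrac12\nu-l_0), &
N_2&=(s-2l_q)(l_0-l_q)+(\tfrac12\nu-s)l^2,\\
N_3&=l_q(\tfrac12\nu-l_0), &
N_4&=N_0(\tfrac12\nu-s-l_0+l_q),\\
N_5&=\nu l_0l_q-sl_0^2-l_q^2-R^2l^2, &
N_6&=\tfrac12\nu(l_q-l^2)-l_0(s-l_q).
\end{align*}

\paragraph{The gluon integral.} Cancelling numerators against
denominators~\cite{PV} gives
\begin{gather*}
[1]=-C,\qquad [2l_0]=W-T,\qquad [2l_q]=W-2-(s-z)C,\qquad [l^2]=W+\tfrac12,\\
[2l_0l^\mu]=(W-T')q^\mu+W'r^\mu,\qquad
[2l_ql^\mu]=Wq^\mu+W'r^\mu-\tfrac12p^\mu+(s-z)[l^\mu].
\end{gather*}
The ultraviolet divergence multiplies the loop without gluons, and we have
dropped it. The $\frac12$ in $[l^2]$ arises because the contraction is
four-dimensional.

Here $T,T'$ are the scalar and vector bubbles without the $b$ propagator, and
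$W,W'$ are those without the gluon. The triangle $C$ has the spectral density
$\ln\{(\nu+2R)/(\nu-2R)\}/2R$ for $s>z$. With $\bs=1-s$, $L=\ln(-s)$ and
$\cL=\frac12(L^2+\pi^2)$, the expansions we need are
\begin{align*}
2R&=\bs-\rho\,\frac{1+s}{\bs}-\rho^2\frac{2s}{\bs^3},\\
2RC&=\cL+\rho\Big(\frac{2L}{\bs}+1\Big)
+\rho^2\Big(\frac{(1+s)L}{\bs^3}+\frac{2-s}{\bs^2}+\frac14\Big)
+2R\,\frac{z(1-\rho)}s,\\
T&=2-L+\frac zs(L+1),\qquad T'=1-\frac L2+\frac zsL,\\
W&=1+\frac\rho2+\frac{\rho^2}6+\frac32z\rho,\qquad
W'=\frac14+\frac\rho6+\frac{\rho^2}{24}-z\Big(\frac12+\frac\rho3\Big).
\end{align*}
We have left out the terms with $z\ln z$, because they cancel. They come from
$q'\to0$, where $F$ and $\cM$ either vanish or carry a factor $z$.

\paragraph{The charm integral.} Its absorptive part is two-body phase space,
$2R$, integrated against the discontinuity in $s$. Higher powers of $1/\rho$
follow by differentiating with respect to the mass of the free line. We move
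the $s$ integral onto the unit circle, as is done in $\tau$ decay~\cite{BNP}:
\begin{equation}
\Ab\int_q\frac f{\rho^a}=\text{coefficient of $\rho^{a-1}$ in }
\frac1{2\pi i}\oint_{|s|=1}ds\;2R\,f .
\label{circle}
\end{equation}
For $k\neq-1$ the contour integral of $s^kL$ is $1/(k+1)$, and that of
$s^k\cL$ is $-1/(k+1)^2$. Those of $L/s$, $\cL/s$ and $1/s$ are $0$,
$\pi^2/3$ and $1$.

We now take $2\cdot2R\,[X]/(s-z)$. For $X_U$ we need its coefficient of
$z^{2-n}\rho^{n-1}$, and for the other $X$ its coefficient of
$z^{2-n}\rho^n$. The poles at $s=1$ cancel, and each coefficient has the form
$w\,(f_2\cL+f_1L+f_0/s)$ plus powers of $s$ that integrate to zero.
Table~\ref{kite} lists these functions and their integrals.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 & $n$ & $w$ & $f_2$ & $f_1$ & $f_0$ & integral\\ \hline
$b_1j$: $U$ &1&$\frac23$&$\frac1{s^2}+\frac2s-2s$&$-\frac1s+3-2s$&$-1$&$\frac{4\pi^2}9+\frac13$\\
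&2&$\frac23$&$2+2s$&$\frac2s+1-6s$&$\frac32$&$-2$\\
$b_1j$: $\kappa U$&1&$\frac43$&$\frac2s+1-6s$&$\frac1{s^2}+\frac5{2s}+4-\frac{15}2s$&$-\frac14$&$\frac{8\pi^2}9-\frac23$\\
&2&$\frac83$&$2+\frac92s$&$\frac1{2s}+3-6s$&$\frac{31}{24}$&$-\frac{44}9$\\
$b_1j$: $Z,\kappa G$&1&$\frac13$&$-\frac2{s^2}-4+4s$&$\frac2{s^2}-\frac1s-6+5s$&$\frac72$&$1$\\
&2&$\frac23$&$-2-3s$&$-\frac3s-2+4s$&$-\frac5{12}$&$\frac{14}9$\\ \hline
$b_1i$: $U$&1&$\frac43$&$-\frac1{2s^2}-\frac1s+1+s$&$\frac12-\frac12s$&$1$&$\frac23-\frac{4\pi^2}9$\\
&2&$\frac43$&$-\frac12-s$&$-\frac1s+\frac12$&$-\frac12$&$1$\\
$b_1i$: $\kappa U$&1&$\frac83$&$-\frac1s+\frac12+3s$&$-\frac1{2s^2}-\frac{13}{8s}+\frac74+\frac38s$&$-\frac5{16}$&$\frac73-\frac{8\pi^2}9$\\
&2&$\frac{16}3$&$-\frac34-\frac94s$&$-\frac1{4s}-\frac34-\frac38s$&$-\frac58$&$-\frac43$\\
$b_1i$: $Z$&1&$\frac43$&$\frac1{2s^2}+\frac2s+\frac12-s$&$\frac1{2s^2}+\frac7{8s}-\frac54-\frac18s$&$\frac7{16}$&$\frac{8\pi^2}9-\frac{17}6$\\
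&2&$\frac43$&$\frac12+\frac32s$&$-\frac1{2s}+\frac12+\frac14s$&$\frac{13}{12}$&$\frac{10}9$\\
$b_1i$: $\kappa G$&1&$\frac43$&$\frac1{2s^2}-s$&$-\frac1{2s^2}+\frac7{8s}-\frac14-\frac18s$&$-\frac{17}{16}$&$-\frac32$\\
&2&$\frac43$&$1+\frac32s$&$\frac3{2s}+\frac12+\frac14s$&$\frac1{12}$&$-\frac89$\\ \hline
\end{tabular}
\caption{Integrands on the unit circle, obtained from (\ref{Xj}) and
(\ref{Xi}), and their integrals. The endpoint terms (\ref{end}) are not
included.}
\label{kite}
\end{table}

\paragraph{The endpoint.} Equation (\ref{circle}) misses a contribution from
$r=0$ when the $r$ integral is logarithmic by power counting. This happens
only at order $k$ with $n=2$. The missing piece is proportional to the
discontinuity of the integrand at $r=0$, so one example fixes its
coefficient.

We take the massless bubble $\Ab\int_qr^\mu\ln(-q^2)/(r^2)^2=-P^\mu/2$, whose
term of order $k$ is $k_1^\mu/2$. Equation (\ref{circle}) gives
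$k_1^\mu/2-2\kappa p^\mu$ instead. In our normalization we must therefore add
$-4\kappa\,\Ab[\cM(p)]$, evaluated at $s=1$ and $\rho=z=0$. There $\Ab C=1$
and $\Ab L=-1$, and the endpoint terms are
\begin{equation}
b_1j:\quad4\kappa U,\qquad\qquad
b_1i:\quad\tfrac43\kappa U+\tfrac23\kappa G .
\label{end}
\end{equation}

\subsection{Penguin contraction and sum}
In the last diagram the charm pair of each vertex closes on itself, and a
gluon joins the two loops. Its color factor is $K_2(\tilde I/2-I/6)$. Before
dividing by $z/2$, its value is $-\frac19(P\boxtimes P+P^2G)\,\Pi^2$, where
\[
\Pi=\ln(-P^2)+{\rm const}-6z/P^2
\]
is the vacuum polarization. The term of order $z$ in $\Ab\,\Pi^2$ is
$12z/P^2$, so the amplitude is $-\frac83P\otimes P/P^2$.

We multiply each row of Table~\ref{all} by its multiplicity and color factor,
apply the dictionary (\ref{dict}), and add. This gives
(\ref{cS})--(\ref{c3}).

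\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|cc|cccc|}\hline
diagram & $I$ & $\tilde I$ & $U$ & $\kappa U$ & $Z$ & $\kappa G$\\ \hline
self-energies&$\frac43K_1$&$\frac43K_2$&$8$&$16$&$-8$&$-8$\\
$ij$&$\frac43K_1+\frac12K_2$&$-\frac16K_2$&$4$&$8$&$-4$&$-4$\\
$2\times d_1j$&$\frac76C_1C_2$&$\frac12C_1C_2+\frac43K_2$&$2$&$8$&$-4$&$-4$\\
$2\times b_1i$&$\frac76C_1C_2$&$\frac12C_1C_2+\frac43K_2$&$\frac53-\frac{4\pi^2}9$&$\frac73-\frac{8\pi^2}9$&$\frac{8\pi^2}9-\frac{31}{18}$&$-\frac{31}{18}$\\
$2\times d_1i$&$\frac76C_1C_2+\frac12K_2$&$\frac12C_1C_2-\frac16K_2$&$-8$&$-20$&$10$&$10$\\
$2\times b_1j$&$\frac76C_1C_2+\frac12K_2$&$\frac12C_1C_2-\frac16K_2$&$\frac{4\pi^2}9-\frac53$&$\frac{8\pi^2}9-\frac{14}9$&$\frac{23}9$&$\frac{23}9$\\
$2\times b_1d_2$&$-\frac16K_1$&$\frac12K_1+\frac43K_2$&$-6$&$-\frac{44}3$&$\frac23$&$\frac{14}3$\\
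$b_1b_2$&$\frac12K_2-\frac16K_1$&$\frac12K_1-\frac16K_2$&$0$&$-\frac{16}3$&$\frac{16}3$&$0$\\
$d_1d_2$&$\frac12K_2-\frac16K_1$&$\frac12K_1-\frac16K_2$&$0$&$0$&$-8$&$0$\\
penguin&$-\frac16K_2$&$\frac12K_2$&$-\frac83$&$-\frac{16}3$&$\frac83$&$0$\\ \hline
\end{tabular}
\caption{All diagrams with one gluon, after subtraction, in units of
$\alpha_s/4\pi$. A factor 2 counts the mirror diagram. The color factors
follow from
$T^a_{\alpha\beta}T^a_{\gamma\delta}=\frac12\delta_{\alpha\delta}
\delta_{\gamma\beta}-\frac16\delta_{\alpha\beta}\delta_{\gamma\delta}$.}
\label{all}
\end{table}

\section{Discussion}
The calculation was done by hand, so we first describe two checks.

The first is the leading power. In the basis $(Q,Q_S)$ of~\cite{BBGLN},
Equation (\ref{main}) says that the coefficient of $Q_S$ has the term
$3z\,c_S\,\alpha_s/4\pi$. Expanding Equations (22), (24) and (26) of that
paper to first order in $z$ gives $216$, $120$ and $16\pi^2/3-44$ for the
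coefficients of $C_1^2$, $C_1C_2$ and $C_2^2$. Its penguin term (32) adds
$16/3$ to the last of these. All four numbers agree with the column $U$ of
Table~\ref{all}.

The second check is on the terms of order $k$ in the two-loop diagrams.
Taking $k_1=\kappa p$ formally is the same as rescaling $p$ at fixed $P$. The
derivative then falls on the $b$ propagator, and neither the $\rho^2$ terms
nor (\ref{end}) are needed. We combined this derivative with the trace of the
derivative of the free propagator. For $b_1j$ this reproduces all three
entries of Table~\ref{all}. For $b_1i$ it reproduces two independent
combinations of them: the entries $Z$ and $\kappa G$ sum to
$(8\pi^2-31)/9$, and $\kappa U$ plus twice $\kappa G$ gives
$-(8\pi^2+10)/9$.

How large is the effect? From (\ref{M12}), (\ref{G12}) and (\ref{main}), the
new contribution to the asymmetry is
\begin{equation}
\delta A={\rm Im}\frac{\lambda_u}{\lambda_t}\;
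\frac{\alpha_sm_c^2}{M_W^2\,\hat\eta_BS_0}\;
\frac{\langle c_0R_0+c_2R_2+c_3R_3\rangle}{\langle Q\rangle}.
\label{dA}
\end{equation}
The prediction (\ref{best}) uses the same operators and contains none of
these terms, so $\delta A$ is simply added to it.

With $C_1=-0.269$ and $C_2=1.12$~\cite{HPQCD} we have $c_0=-0.2$,
$c_2=-37.8$ and $c_3=25.5$. In units of $f_B^2M_B^2$, the lattice matrix
elements are~\cite{HPQCD}
\[
\langle R_0\rangle=-0.43\pm0.17,\qquad
\langle R_2\rangle=-0.18\pm0.07,\qquad
\langle R_3\rangle=0.38\pm0.13 .
\]
They were calculated for the $B_s^0$, and we take them over to the $B_d^0$ in
these units. The $R_2$ and $R_3$ terms have the same sign. The numerator of
the last factor in (\ref{dA}) is $17\pm6$, with the errors added linearly.
Vacuum saturation with $m_b=4.7$~GeV gives $14.5$.

We take $\langle Q\rangle=2.15$ in the same units~\cite{NRSS},
$\hat\eta_B=0.84$, $S_0=2.30$ and ${\rm Im}(\lambda_u/\lambda_t)=-0.42$. At
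the scale $4.2$~GeV we take $\alpha_s=0.224$ and $m_c=0.925$~GeV. Then
\begin{equation}
\delta A_d=(-0.50\pm0.18\pm0.3)\times10^{-4}.
\label{shift}
\end{equation}
The first error is from the matrix elements. The second is an estimate of
higher orders. It is half the range, $-0.3$ to $-0.9$, that results from
lowering the scale of $\alpha_s$, $C_{1,2}$ and $m_c$ from $8.4$ to
$2.1$~GeV.

In $2(\Gamma^{cc}-\Gamma^{uc})$ the new term is $-0.40$~ps$^{-1}$, while the
$1/m_b$ term included in~\cite{NRSS} is $-0.21$~ps$^{-1}$. So it is the
\textbf{larger} of the two power corrections. Its central value also exceeds
the whole uncertainty quoted in (\ref{best}). Adding it gives
\begin{equation}
A_d=-(5.7\pm0.5)\times10^{-4}.
\label{final}
\end{equation}
The error is larger than in (\ref{best}) because it now includes that of a
term which was previously absent. For the $B_s^0$ system the relative shift
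is about the same, which gives $A_s\approx2.5\times10^{-5}$. This value omits
terms of order $\alpha_sz\,m_s/m_b$.

Our result, like (\ref{best}), assumes that the heavy quark expansion applies
to $\Gamma_{12}$. We have not calculated the terms of order
$\alpha_sz^2/m_b$, nor the $\alpha_s/m_b$ terms that contain the small
coefficients of the four-quark penguin operators. The interference with the
chromomagnetic operator adds nothing at our order. It is proportional to
$v(1+2z/P^2)$, which has no term linear in $z$.

\section{Conclusions}
At order $m_c^2$, the first power correction to the like-sign dimuon charge
asymmetry comes from the exchange of one gluon. Its coefficients are
(\ref{c0})--(\ref{c3}). Within the heavy quark expansion, gluon exchange and
the spectator momentum do enhance the asymmetry, but by about $10\%$ of its
value, far short of the percent-level asymmetry proposed in~\cite{HM}. The
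Standard Model prediction becomes $A_d=-(5.7\pm0.5)\times10^{-4}$. Reducing
its error requires better values of $\langle R_2\rangle$ and
$\langle R_3\rangle$, and the next order in $\alpha_s$ for their
coefficients.

\end{document}
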